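\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Jordan boundaries for McMullen maps]{A short proof that hyperbolic components of McMullen maps are bounded by Jordan curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiu, Roesch, Wang and Yin proved that every hyperbolic component of the family $z^n+\la z^{-n}$, $n\ge3$, is bounded by a Jordan curve. We give a shorter proof, built on one invariant arc, the argument principle and a length--area estimate. It needs no rigidity theorem and no local connectivity result for non-hyperbolic maps. The density of cusps is recovered along the way.
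\end{abstract}

\subjclass[2020]{Primary 37F46; Secondary 37F10, 37F15}
\keywords{McMullen map, hyperbolic component, cut ray, Jordan curve}
\maketitle

\section{Introduction}

The rational maps
$$f_\la(z)=z^n+\la z^{-n},\qquad \la\in\C^*=\C\setminus\{0\},\quad n\ge3,$$
are named after McMullen, who used perturbations of this kind to obtain Julia sets that are Cantor sets of circles \cite{Mc}. Cantor sets and Sierpi\'nski carpets also occur in the family \cite{DLU}. The point $\infty$ is superattracting, and the other critical values are $\pm2\sqrt\la$. The map is \emph{hyperbolic} when these two values are attracted to attracting cycles. A \emph{hyperbolic component} is a component of the set of such $\la$, and its boundary is taken in $\C^*$.

Our aim is a simpler proof of the following theorem, which answered a question of Devaney.

\begin{thm}[Qiu--Roesch--Wang--Yin \cite{QRWY}]\label{main}
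For every $n\ge3$, each hyperbolic component of the family $f_\la$ is bounded by a Jordan curve.
\end{thm}

A parameter is a \emph{cusp} if the boundary of the immediate basin of $\infty$ contains a parabolic cycle. We also recover a second result of \cite{QRWY}.

\begin{cor}\label{cusps}
The boundary of the unbounded hyperbolic component $\Hh_0$ contains a dense set of cusps.
\end{cor}

Devaney had treated the component surrounding $0$ in \cite{D1}. The proof in \cite{QRWY} (we refer to the arXiv version) starts from the puzzle analysis of Qiu, Wang and Yin \cite{QWY}, which shows that the basin boundary is a Jordan curve whenever it is connected. It then compares maps in the same impression, using Thurston's theorem, quasiconformal conjugacies and a zero area theorem for Julia sets. Finer properties of the components were found later in \cite{QRW}. In other families, such results are usually proved by transferring moduli from a puzzle to a parapuzzle with quasiconformal maps; see \cite{R2,R3,QW}.

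None of these results is used here. Apart from textbook material, we quote only the classical uniformization of the escape domains (Theorem \ref{param}), which is also an input of \cite{QRWY}.

Here is the idea for $\partial\Hh_0$. The preimages of one invariant arc cut the parameter plane into pieces $\Pp_d$, labelled by the first $d$ digits of an angle $\theta$ in base $n$. Let $N(d)$ count the proper suffixes of this word that are also prefixes. By the argument principle, the suitably scaled $d$-th image of the critical value takes each value in a fixed sector at most $2^{N(d)}$ times on $\Pp_d$. For infinitely many $d$, an impression of diameter $\delta$ then forces
$$\operatorname{area}(\Pp_d\setminus\Pp_{d+1})\ge \mathrm{const}\cdot\delta^2\,2^{-N(d)}.$$
For irrational $\theta$ the sum of these $2^{-N(d)}$ diverges, so $\delta=0$. No dynamical puzzle piece has to be shown to shrink. Rational angles need only a normal family argument.

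Several ideas are borrowed. Cut rays are due to Devaney \cite{D3} and were developed in \cite{QWY}. Their holomorphic motion, their use in separating external rays, and the reduction of Sierpi\'nski holes to $\partial\Hh_0$ come from \cite{QRWY}. The divergent series is that of Branner--Hubbard and Yoccoz \cite{BH,H}, and Lemma \ref{words} is their count of children, rewritten for words. Winding numbers in the parameter plane go back to Douady and Hubbard \cite{DH}; see also \cite{L}. The perturbation in Section \ref{ren} is of the kind used by Douady and Shishikura to count indifferent cycles \cite{Sh}.

In Section \ref{esc} we fix coordinates. In Section \ref{cut} we construct the arc and separate external rays. Sections \ref{cantor}, \ref{holes} and \ref{ren} treat $\Hh_0$, the other escape domains and the remaining components; together they prove Theorem \ref{main}. The lemma on words is in the appendix.

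\section{Escape domains and their coordinates}\label{esc}

We work in the variable $y=z^2$. Put
$$g_\la(y)=\frac{(y^n+\la)^2}{y^n}=\la\Big(u+2+\frac1u\Big),\qquad u=\frac{y^n}{\la}.$$
Since $g_\la(z^2)=f_\la(z)^2$, the two families have the same hyperbolic components. The critical values of $g_\la$ are $0$, $\infty$ and $4\la$, and $g_\la(0)=g_\la(\infty)=\infty$. All preimages of $4\la$ are simple critical points. Write
$$v_j(\la)=g_\la^j(4\la),\qquad \omega=e^{2\pi i/n},\qquad \eta=e^{2\pi i/(n-1)}.$$
We often use the symmetries
\begin{equation}\label{sym}
g_\la(\omega y)=g_\la(y),\qquad g_{\eta\la}(\eta y)=\eta g_\la(y),\qquad g_{\bar\la}(\bar y)=\ov{g_\la(y)}.
\end{equation}

Let $B_\la$ be the immediate basin of $\infty$. Let $T_\la$ be the component of $g_\la^{-1}(B_\la)$ containing $0$; it is the image of $B_\la$ under $y\mapsto\la^{2/n}/y$. The inverse B\"ottcher map $\psi_\la$ is defined near $\infty$ by $g_\la(\psi_\la(\zeta))=\psi_\la(\zeta^n)$ and $\psi_\la(\zeta)\sim\zeta$. It commutes with multiplication by $\omega$, and it extends univalently to a maximal disk $|\zeta|>r(\la)\ge1$.

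A hyperbolic component is an \emph{escape domain} if $v_j\to\infty$ on it, and is of \emph{renormalizable type} otherwise.

\begin{thm}[\cite{DLU,D2,R1,S}]\label{param}
\

1. The set $\Hh_0=\{\la;\ 4\la\in B_\la\}$ is an escape domain and a punctured neighborhood of $\infty$. For $\la\in\Hh_0$ the Julia set is a Cantor set. The equation $\psi_\la(\Phi(\la))=4\la$ defines a conformal isomorphism $\Phi:\Hh_0\to\C\setminus\ov\D$.

2. Every other escape domain $\Hh$ has a level $k\ge2$, meaning that $v_{k-2}(\la)\in T_\la\ne B_\la$ on $\Hh$. Exactly one has level $2$. It is a punctured neighborhood of $0$, and we add $0$ to it. There is a conformal isomorphism $\sigma:\D\to\Hh$ such that
$$v_{k-1}(\la)=\psi_\la(x^{-l})\quad\text{for }\la=\sigma(x)\ne0.$$
If $k=2$, then $l=n-2$, $\sigma(0)=0$ and $\sigma'(0)>0$. If $k\ge3$, then $l=2n$.
\end{thm}

We have $r=|\Phi|^{1/n}$ on $\Hh_0$ and $r=1$ elsewhere. So $r$ is continuous, and $\psi_\la(\zeta)$ is holomorphic in both variables for $|\zeta|>r(\la)$. Differentiating the equation for $\Phi$ shows that, for fixed $\zeta$,
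\begin{equation}\label{onezero}
\la\mapsto 4\la-\psi_\la(\zeta)\quad\text{vanishes only at $\Phi^{-1}(\zeta)$, and simply.}
\end{equation}
The \emph{external ray} of angle $t\in\mathbb R/\mathbb Z$ is $R_\la(t)=\psi_\la\big((r(\la),\infty)e^{2\pi it}\big)$.

The \emph{impression} of a conformal map of a disk at a boundary point is the set of all its limit values there. It is a continuum, so it is a point if it is countable. If all impressions are points and no two coincide, the image is bounded by a Jordan curve.

We also use the $\la$-lemma \cite{MSS}: a holomorphic motion of a set extends to a jointly continuous holomorphic motion of its closure.

\section{One cut ray in the dynamical plane}\label{cut}

Let $\Lambda=\C\setminus[0,\infty)$. For $\la\in\Lambda$ write $a=\arg\la\in(0,2\pi)$, take $\arg\la^{1/n}=a/n$, and put
$$S_\la=\Big\{y\in\C^*;\ \frac{a-2\pi}n<\arg y<\frac an\Big\},\qquad L_\la=\C\setminus\la[0,\infty).$$
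Note that $(0,\infty)\subset S_\la$ and $\ov{S_\la}\cap\C^*\subset L_\la$.

\begin{lem}[The cut ray]\label{arc}
There is a Jordan arc $\Omega_\la$ from $0$ to $\infty$, moving holomorphically over $\Lambda$, such that:

1. $\Omega_\la\cap\C^*\subset S_\la$, and escaping points are dense in $\Omega_\la$.

2. $g_\la(\Omega_\la)=\Omega_\la$ and $g_\la^{-1}(\Omega_\la)=\bigcup_s\omega^s\Omega_\la$.

3. $R_\la(0)\subset\Omega_\la$, and no other external ray meets $\Omega_\la$.
\end{lem}

\begin{proof}
The coordinate $u$ maps $S_\la$ conformally onto $\C\setminus[0,\infty)$. Hence $g_\la$ sends the edges of $S_\la$ outside $L_\la$, and maps each of the sets $S_\la\cap\{|u|>1\}$ and $S_\la\cap\{|u|<1\}$ conformally onto $L_\la$. Let $h_\la^+$ and $h_\la^-$ be the two inverses.

For $x>1$, the point $\gamma_\la(x)=(h^+_\la)^k\psi_\la(x^{n^k})$ is independent of $k$ for large $k$. It is holomorphic in $\la$, and it is injective and analytic in $x$. It equals $\psi_\la(x)$ for $x>r(\la)$. Consider all the points
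$$h_\la^{\epsilon_1}\circ\dots\circ h_\la^{\epsilon_k}(\gamma_\la(x)),\qquad x>1,\quad k=0\text{ or }\epsilon_k=-.$$
The orbit of such a point determines the signs, and then $x$. So these points never collide, and they form a holomorphic motion over $\Lambda$.

Take a negative base point $\la_*\in\Hh_0$. There they are exactly the positive numbers that escape without hitting $\infty$. These are dense in $[0,\infty]$, because the Julia set is a Cantor set. By the $\la$-lemma we get a motion of $[0,\infty]$ conjugating $g_{\la_*}$ to $g_\la$. Let $\Omega_\la$ be its image.

This arc is invariant and lies in $\ov{S_\la}$, so it avoids the edges. Each of its interior points has two preimages in it, hence $2n$ in the rotated arcs. This proves 1 and 2.

By the conjugacy, an orbit in $\Omega_\la\cap\C$ that escapes must enter $R_\la(0)$. An orbit that starts on another ray and enters $R_\la(0)$ passes through some $\omega^sR_\la(0)$ with $\omega^s\neq1$. That ray lies outside $S_\la$, which proves 3.
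\end{proof}

Let $\mathbf s=s_1\dots s_d$ be a word in the digits $0,\dots,n-1$. The external rays whose angles lie in the open $n$-adic interval labelled $\mathbf s$ avoid $g_\la^{-d}(\Omega_\la)$. The \emph{wedge} $W_\la(\mathbf s)$ is the component of $\wh\C\setminus g_\la^{-d}(\Omega_\la)$ containing them. For the empty word it is $\wh\C\setminus\Omega_\la$, which contains $4\la$.

For a single digit $s$, the wedge $W_\la(s)$ lies between $\omega^s\Omega_\la$ and $\omega^{s+1}\Omega_\la$. Thus
\begin{equation}\label{sector}
\ov{W_\la(s)}\cap\C^*\subset\la^{1/n}\cdot\big\{w;\ |\arg w-2\pi s/n|<2\pi/n\big\},
\end{equation}
and $W_\la(s)$ contains the bisector of this sector. Call the digits $1,\dots,n-2$ \emph{inner}. For these, the sector is disjoint from $S_\la$.

\begin{lem}\label{wedge}
\

1. Wedges are simply connected, and they decrease as the word is extended. Different words of the same length give disjoint wedges.

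2. The map $g_\la:W_\la(s_1\dots s_d)\to W_\la(s_2\dots s_d)$ is proper. Its degree is $2$ if the image contains $4\la$, and $1$ otherwise.

3. The set $\mathbf W=\{(\la,y);\ y\in W_\la(\mathbf s)\}$ is open. Suppose that the degree of $g_\la^d$ on $W_\la(\mathbf s)$ is constant for $\la$ in an open set. Over that set, $\mathbf W$ is relatively closed in $\{g_\la^d(y)\notin\Omega_\la\}$, and the symmetric functions of the roots of $g_\la^d(y)=x$ in $W_\la(\mathbf s)$ are holomorphic in $(\la,x)$ for $x\notin\Omega_\la$.
\end{lem}

\begin{proof}
Assertions 1 and 2 follow by induction, since $4\la$ is the only critical value outside $\Omega_\la$. The set $\mathbf W$ is open because a path in the wedge from $y$ to one of its rays survives a small change of $\la$. So the roots lying in $W_\la(\mathbf s)$ stay in it under perturbation of $(\la,x)$. If the degree is constant, no other root can enter. This gives 3.
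\end{proof}

Now let $\la\in\C^*\setminus\Hh_0$. Define $I_\la(t)$ as the set of all limits
$$\lim\psi_{\la_k}(\zeta_k),\qquad \la_k\to\la,\quad \zeta_k\to e^{2\pi it},\quad|\zeta_k|>r(\la_k).$$
We let the parameter vary here so that $I_\la(t)$ records limits taken in the parameter plane. This set is compact and disjoint from $B_\la$. It satisfies $g_\la(I_\la(t))\subset I_\la(nt)$, so it lies in $\C^*$.

Put $\wh R_\la(t)=R_\la(t)\cup I_\la(t)$. For $y=\lim\psi_{\la_k}(\zeta_k)$, let $A_y$ be the union of $R_\la(t)$ and a Hausdorff limit of the arcs $\psi_{\la_k}([1,2]\zeta_k)$. Then $A_y$ is connected and $y\in A_y\subset\wh R_\la(t)$. Hence $\wh R_\la(t)$ is connected.

\begin{pro}[Separation]\label{sep}
For $\la\in\C^*\setminus\Hh_0$, the sets $I_\la(t)$, $t\in\mathbb R/\mathbb Z$, are pairwise disjoint. So are the sets $\wh R_\la(t)$.
\end{pro}

\begin{proof}
Let $\la\in\Lambda$ and $y\in I_\la(t)$. We may take the angles of the $\zeta_k$ irrational and tending to $t$ from one side. This selects a base $n$ expansion $0.s_1s_2\dots$ of $t$ such that
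\begin{equation}\label{itin}
g_\la^j(A_y)\subset\ov{W_\la(s_{j+1})}\cap\C^*\qquad(j\ge0).
\end{equation}

\textbf{Claim.} \emph{If $y\in\Omega_\la$, no digit is inner. Moreover the pair $(0,n-1)$ does not occur if $a\le\pi$, and the pair $(n-1,0)$ does not occur if $a\ge\pi$.}

The first statement follows from \eqref{sector} and \eqref{itin}. For the second, after iterating and conjugating, suppose that $a\le\pi$ and $(s_1,s_2)=(0,n-1)$. Since $n\ge3$, we have $a-2\pi\le(a-4\pi)/n$. So \eqref{sector} gives $g_\la(A_y)\subset L_\la$, and $A_y$ avoids the edges of $S_\la$. But $(n-1)/n^2\le t\le1/n$, so the far end of $R_\la(t)$ is outside $S_\la$. Hence $y\notin S_\la$, a contradiction. The claim is proved.

Suppose that $y\in I_\la(t)\cap I_\la(t')$ with $t\ne t'$. Rotating by a power of $\eta$, we may assume that $\la$ and $\eta\la$ both lie in $\Lambda$, or else that $n=3$ and $\la<0$. The two expansions differ. By \eqref{itin} there is a first $j$ such that $g_\la^j(y)$ lies on some $\omega^s\Omega_\la$, and the first $j$ digits agree.

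By the claim, the expansion of $t$ ends in $0$'s or in $(n-1)$'s. Thus $t\in\mathbb Z[1/n]$. If $\eta\la\in\Lambda$, the same argument gives $t+\frac1{n-1}\in\mathbb Z[1/n]$, which is absurd.

If $\la<0$, both pairs are excluded, so $\Omega_\la$ meets no $I_\la(t'')$ with $t''\ne0$. Therefore $n^jt=n^jt'=s/n$ modulo $1$. If $j\ge1$, then $\omega^s\ne1$ by minimality of $j$. As the first $j$ digits agree, $t=t'$, again a contradiction.
\end{proof}

\section{The boundary of $\Hh_0$ is a Jordan curve}\label{cantor}

Let $\X_\theta$ be the impression of $\Phi^{-1}$ at $e^{2\pi i\theta}$. By the definitions and \eqref{sym},
\begin{equation}\label{imp}
4\la\in I_\la(\theta)\ \text{ for }\la\in\X_\theta,\qquad \X_{\theta+1/(n-1)}=\eta\X_\theta.
\end{equation}
By Proposition \ref{sep}, the $\X_\theta$ are pairwise disjoint. It remains to show that each is a point.

\subsection{Rational angles}

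\begin{pro}\label{rat}
Let $\la\in\X_\theta$, and suppose that $t=n^j\theta$ is periodic under multiplication by $n$. Then $R_\la(t)$ lands at a periodic point $\beta$. Either $\beta$ is parabolic, or $\beta$ is repelling and $v_j(\la)=\beta$.
\end{pro}

\begin{proof}
We may assume $\la\in\Lambda$. Let $p$ be the period of $t$, and put $q=n^p$. The successive fundamental segments of $R_\la(t)$ have equal hyperbolic length in $B_\la$, so their diameters tend to $0$. Hence the ray lands at a fixed point $\beta$ of $g_\la^p$. By the snail lemma \cite[\S16]{M}, it is repelling or parabolic. Assume that it is repelling. We show that $I_\la(t)=\{\beta\}$, which suffices by \eqref{imp}.

Put $\Psi_\mu(\xi)=\psi_\mu(e^{2\pi(\xi+it)})$, so that $g_\mu^p(\Psi_\mu(\xi))=\Psi_\mu(q\xi)$. By Vitali's theorem,
\begin{equation}\label{vitali}
\Psi_\la(q^{-m}\xi)\to\beta\quad\text{locally uniformly in }\operatorname{Re}\xi>0.
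\end{equation}
For a small $\delta>0$, let $Q=\{\operatorname{Re}\xi\ge0,\ \delta/q\le|\xi|\le\delta\}$. Let $J_m$ be the set of limits of $\Psi_{\mu_k}(q^{-m}\xi_k)$ as $\mu_k\to\la$ and $\xi_k\to\xi\in Q$.

\emph{Step 1: $J_m$ shrinks to $\beta$.} The part coming from $|\arg\xi|\le\pi/4$ does so by \eqref{vitali}. Consider the part $J_m^+$ coming from $\arg\xi\ge\pi/4$; the remaining part is treated in the same way. The compact set $J_m^+$ lies in the connected set
$$A_m=\bigcup_{0<t'-t\le\delta q^{-m}}\wh R_\la(t').$$
For small $\delta$, the set $A_0$ lies in the closures of at most two wedges $W_\la(s)$. Let $\Delta$ be the bisector of a third, with its ends $0$ and $\infty$. The continuum $Z=\Delta\cup\bigcup_{i\ge0}\wh R_\la(n^i\theta)$ contains the critical values of all iterates of $g_\la$. By Proposition \ref{sep}, it is disjoint from $A_0$ for small $\delta$.

So $A_0$ lies in a simply connected component $V$ of $\wh\C\setminus Z$. There is a branch $h_m$ of $g_\la^{-pm}$ on $V$ with $h_m\circ g_\la^{pm}=\mathrm{id}$ on $A_m$. These branches omit the forward invariant set $\bigcup_i\wh R_\la(n^i\theta)$, so they form a normal family. By \eqref{vitali}, they tend to $\beta$ on an open subset of $V$, hence uniformly on $J_0^+$. Since $J_m^+\subset h_m(J_0^+)$, Step 1 follows.

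\emph{Step 2.} Let $D$ be a small round disk about $\beta$, and fix $m$ with $J_m\subset D$. For $\mu$ close to $\la$ we have $g_\mu^p(\partial D)\cap D=\emptyset$, and $\Psi_\mu\in D$ wherever it is defined on $q^{-m}Q$.

Move $\xi$ radially from $q^{-m}Q$ towards $0$, within the domain of $\Psi_\mu$. At a first point with $\Psi_\mu(\xi)\in\partial D$, we would have $g_\mu^p(\Psi_\mu(\xi))=\Psi_\mu(q\xi)\in D$, which is impossible. Thus $\Psi_\mu(\xi)\in D$ for all $|\xi|\le\delta q^{-m}$ in the domain. So $I_\la(t)\subset\ov D$, and $D$ was arbitrarily small.
\end{proof}

Having a parabolic cycle of given period and multiplier is an algebraic condition on $\la$. So is a relation $v_i=v_j$ with $i\ne j$. Neither holds on $\Hh_0$, so each has finitely many solutions. Hence, for rational $\theta$, the impression $\X_\theta$ is countable and is a point.

\subsection{Irrational angles}

Let $\theta=0.s_1s_2\dots$ be irrational. \emph{We may assume that infinitely many digits are inner.} By \eqref{imp}, it is enough that this hold for $\theta$ or for $\theta-\frac1{n-1}$. If it fails for both, then for all large $j$ the angle $n^j\theta$ is within $\frac1n$ of both $0$ and $\frac1{n-1}$. For $n\ge4$ this puts $n^j\theta$ in $(\frac1{n(n-1)},\frac1n)$, an interval disjoint from its image. For $n=3$ it puts $3^j\cdot2\theta$ in $(\frac13,\frac23)$, so $\theta$ is rational. Both are impossible.

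A \emph{border} of $s_1\dots s_d$ is a suffix $s_{j+1}\dots s_d$, with $1\le j\le d$, that is also a prefix. The empty word counts. Let $N(d)$ be the number of borders.

\begin{lem}\label{words}
The sum of $2^{-N(d)}$, over all $d$ such that $s_{d+1}$ is inner, is infinite.
\end{lem}

The proof is in the appendix.

Fix $M$ such that $\{|\la|\ge M\}\subset\Hh_0$ and $\{0<|\la|\le 1/M\}$ lies in the escape domain of level $2$. For $1/M\le|\la|\le M$ and a large constant $\varrho$, put $E_\la=\psi_\la(\{|\zeta|\ge\varrho\})$. Since $\varrho^{1/2}\ll\varrho\ll\varrho^{n/2}$, we can choose $\varrho$ so that:
\begin{itemize}
\item $E_\la$ avoids $4\la$ and the disk $|y|\le\sqrt\varrho\,|\la|^{1/n}$;
\item $g_\la$ maps the set $|y|\ge\sqrt\varrho\,|\la|^{1/n}$ into the interior of $E_\la$.
\end{itemize}
Define
\begin{align*}
\Pp_0&=\{\la\in\Lambda;\ 1/M<|\la|<M\},\\
\Pp_d&=\{\la\in\Pp_0;\ 4\la\in W_\la(s_1\dots s_d),\ v_d(\la)\notin E_\la\}.
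\end{align*}
These sets are open and nested. For $\zeta$ near $e^{2\pi i\theta}$, the parameter $\Phi^{-1}(\zeta)$ is not positive, since $\Phi>0$ on positive parameters. It therefore lies in $\Pp_d$. Thus $\X_\theta\subset\ov{\Pp_d}$ for all $d$.

For $\la\in\Pp_0$ let $\Gamma_\la=\Omega_\la\cup E_\la$. This is a closed disk with an arc attached, so its complement is connected. It is forward invariant and moves continuously. Finally put
$$\chi_d(\la)=v_d(\la)/\la^{1/n},\qquad U=\{0<|w|<\sqrt\varrho,\ 0<\arg w<2\pi-2\pi/n\}.$$
Then $\la^{1/n}U$ is disjoint from $\Gamma_\la$.

\begin{lem}\label{compact}
\

1. If $\la\in\Pp_0\cap\ov{\Pp_d}$ and $v_d(\la)\notin\Gamma_\la$, then $\la\in\Pp_d$.

2. For large $d$, the set $\ov{\Pp_d}$ is a compact subset of $\Pp_0$.

3. There is a compact set $K\subset U$ such that $\chi_d(\ov{\Pp_{d+1}})\subset K$ and $\ov{\Pp_{d+1}}\subset\Pp_d$ whenever $d$ is large and $s_{d+1}$ is inner.
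\end{lem}

\begin{proof}
1. By induction, $\la\in\Pp_{d-1}$. By Lemma \ref{wedge}, the degree of $g_\la^d$ on $W_\la(s_1\dots s_d)$ is constant on $\Pp_{d-1}$. Now apply the third part of that lemma.

2. On the circles $|\la|=M^{\pm1}$ the critical value escapes uniformly, so they avoid $\ov{\Pp_d}$ for large $d$. Let $d$ be so large that two of the first $d$ digits are inner. Suppose that $\la_k\in\Pp_d$ and $\la_k\to\la_0>0$. Complex conjugation replaces each digit $s$ by $n-1-s$, so we may assume $\arg\la_k\to0$.

For $i=0,1$, let $A_i$ be the set of positive numbers at which the arcs $\omega^i\Omega_{\la_k}$ accumulate. The other rotated arcs do not accumulate on $(0,\infty)$. With $c=\la_0^{1/n}$, we have
\begin{equation}\label{real}
g_{\la_0}(A_0\cup A_1)\subset A_0,\qquad A_0\subset[c,\infty),\qquad A_1\subset(0,c].
\end{equation}
The first inclusion is clear. For the others, take $y$ on one of the two arcs, close to a positive number. Then $g_{\la_k}(y)/\la_k$ lies in $S_{\la_k}/\la_k$, hence in the lower half-plane. This means $(1-|u|^{-2})\operatorname{Im}u<0$. Near the positive axis, $\operatorname{Im}u$ is negative on $S_{\la_k}$ and positive on $\omega S_{\la_k}$. So $|u|>1$ on the first arc and $|u|<1$ on the second.

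Let $s_{j+1}$ be inner, with $j<d$. The positive number $v_j(\la_0)$ is a limit of points of $W_{\la_k}(s_{j+1})$, and also of points on the bisector of $W_{\la_k}(0)$. So it is a limit of boundary points of $W_{\la_k}(s_{j+1})$, and it lies in $A_1$. By \eqref{real}, the second inner digit gives some $v_i(\la_0)\in A_0\cap A_1$. Thus $v_i(\la_0)=c\in A_0$, and $c$ is a periodic critical point. For large $k$, a fixed neighborhood of $c$ contains no escaping point of $g_{\la_k}$, so it avoids $\Omega_{\la_k}$. This contradicts $c\in A_0$.

3. Fix $d_0$ as in 2. Let $K$ be the set of all $y/\la^{1/n}$ such that $\la\in\ov{\Pp_{d_0}}$, $y\in\ov{W_\la(s)}$ for an inner digit $s$, and $g_\la(y)\notin\operatorname{int}E_\la$. It is compact, and it lies in $U$ by \eqref{sector} and the choice of $\varrho$. It contains $\chi_d(\ov{\Pp_{d+1}})$. Then 1 gives $\ov{\Pp_{d+1}}\subset\Pp_d$.
\end{proof}

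In particular, $\X_\theta\subset\Pp_d$ for all $d$. The next lemma is the main step.

\begin{lem}[Valence]\label{valence}
For large $d$, the function $\chi_d$ takes each value $w\in U$ at most $2^{N(d)}$ times in $\Pp_d$.
\end{lem}

\begin{proof}
Let $s_e$ be the last inner digit of $s_1\dots s_d$. We work over $\Pp_e$.

\emph{Step 1: a holomorphic function.} For $\la\in\Pp_e$ and $1\le j\le d$, the wedge $W_\la(s_{j+1}\dots s_d)$ contains $4\la$ exactly when $s_{j+1}\dots s_d$ is a border. This is clear if $d-j\le e$. If $d-j>e$, both statements are false, because $s_{j+e}$ is not inner and so differs from $s_e$.

Hence $g_\la^d$ has the constant degree $m=2^{N(d)}$ on $W_\la(s_1\dots s_d)$. Let $y_1,\dots,y_m$ be the roots of $g_\la^d(y)=\la^{1/n}w$ in this wedge, with multiplicity. By Lemma \ref{wedge},
$$G(\la)=\prod_{i=1}^m(4\la-y_i)$$
is holomorphic on $\Pp_e$. It vanishes at every solution of $\chi_d=w$ in $\Pp_d$.

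Let $\zeta$ have angle $\theta$ and satisfy $|\zeta|^{n^e}=\sqrt\varrho$. On $\ov{\Pp_e}$ we have $r(\la)^{n^e}\le\varrho^{1/n}$, because $v_e\notin\operatorname{int}E_\la$. So $y_0=\psi_\la(\zeta)$ is defined there, and it lies in $W_\la(s_1\dots s_e)$. By \eqref{onezero}, it suffices to show that $G$ and $(4\la-y_0)^m$ have equally many zeros in $\Pp_e$.

\emph{Step 2: a logarithm near the boundary.} Consider the pairs $(\la,y)$ such that $\la\in\ov{\Pp_e}$ and $y$ belongs to
$$\{v_0(\la),\dots,v_{e-1}(\la),\ g_\la^e(y_0)\}\cup g_\la^{-(d-e)}(\la^{1/n}w).$$
By Lemma \ref{compact}, they form a compact set on which $y\notin\Gamma_\la$. Let $D_\la$ be the component containing $4\la$ of $\{y;\ \operatorname{dist}(y,\Gamma_\la)>\varepsilon\}$, in the spherical metric. It is simply connected. By compactness, we can fix $\varepsilon>0$ so that $y\in D_\la$ for all these pairs.

For $\la\in\Pp_e$, the domain $D_\la$ contains all critical values of the proper map $g_\la^e:W_\la(s_1\dots s_e)\to\wh\C\setminus\Omega_\la$. Its preimage $D'_\la$ in this wedge is therefore connected and simply connected. It contains $y_0,y_1,\dots,y_m$.

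By Lemma \ref{compact}, the set $\mathcal C=\{\la\in\ov{\Pp_e};\ \operatorname{dist}(v_e(\la),\Gamma_\la)\ge\varepsilon\}$ is a compact subset of $\Pp_e$. For $\la\in\Pp_e\setminus\mathcal C$ we have $4\la\notin D'_\la$. So
$$\sum_{i=1}^m\int_{y_0}^{y_i}\frac{dy}{y-4\la}\qquad(\text{paths in }D'_\la)$$
is well defined. It is continuous in $\la$, since a path in $D'_\la$ stays in it for nearby parameters. Its exponential is $G(\la)/(4\la-y_0)^m$. Now apply the argument principle to this quotient, along a cycle in $\Pp_e\setminus\mathcal C$ that has index $1$ on $\mathcal C$ and $0$ outside $\Pp_e$.
\end{proof}

\begin{pro}\label{irr}
For irrational $\theta$, the impression $\X_\theta$ is a point.
\end{pro}

\begin{proof}
Let $\delta=\operatorname{diam}\X_\theta$. Take a Riemann map $\varphi:U\to\D$, and $\kappa<1$ with $|\varphi|<\kappa$ on $K$. Let $d$ be large, with $s_{d+1}$ inner, and put $F=\varphi\circ\chi_d$ on $\Pp_d\cap\chi_d^{-1}(U)$. By Lemma \ref{compact}, $F$ is a proper map to $\D$, and $|F|<\kappa$ on $\Pp_{d+1}$.

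For $\kappa<t<1$, the set $\{|F|\le t\}$ is compact and contains the continuum $\X_\theta$. So every line that meets $\X_\theta$ meets the level curve $\{|F|=t\}$, whose length is thus at least $\delta$. By Cauchy--Schwarz and Lemma \ref{valence},
$$\delta^2\le\int_{|F|=t}|F'|\,|d\la|\int_{|F|=t}\frac{|d\la|}{|F'|}\le2\pi\,2^{N(d)}\int_{|F|=t}\frac{|d\la|}{|F'|}.$$
Integrating in $t$ gives
$$(1-\kappa)\,\delta^2\,2^{-N(d)}\le2\pi\operatorname{area}(\Pp_d\setminus\Pp_{d+1}).$$
The right sides have a finite sum. By Lemma \ref{words}, $\delta=0$.
\end{proof}

All the $\X_\theta$ are now points, and they are distinct. We have proved:

\begin{thm}\label{H0}
$\Phi^{-1}$ extends to a homeomorphism from the unit circle onto $\partial\Hh_0$.
\end{thm}

\begin{proof}[Proof of Corollary \ref{cusps}]
Periodic angles are dense. For such an angle, apply Proposition \ref{rat} with $j=0$. If $4\la$ were periodic, its cycle would contain a critical point and could not be repelling. So $\beta\in\partial B_\la$ is parabolic, and it lifts to a parabolic cycle of $f_\la$ on the boundary of the immediate basin.
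\end{proof}

\section{The other escape domains are Jordan domains}\label{holes}

Let $\Hh$ be an escape domain of level $k\ge2$, with $\sigma$ and $l$ as in Theorem \ref{param}. Let $\X$ be the impression of $\sigma$ at $e^{2\pi it}$. Then
\begin{equation}\label{holeimp}
v_{k-1}(\la)\in I_\la(-lt)\qquad\text{for }\la\in\X.
\end{equation}

\begin{pro}
The impression $\X$ is a point.
\end{pro}

\begin{proof}
If $\la\in\X\cap\X_\theta$, then \eqref{imp}, \eqref{holeimp} and Proposition \ref{sep} give $n^{k-1}\theta=-lt$. By Theorem \ref{H0}, the set $\X\cap\partial\Hh_0$ is finite.

Any other point of $\X$ lies in a disk $\mathcal D\subset\C^*\setminus\ov{\Hh_0}$. Pick $\la_1\in\mathcal D\cap\Hh$. As $g_{\la_1}$ is hyperbolic, $\partial B_{\la_1}$ is locally connected \cite[\S19]{M}. So $\psi_{\la_1}$ extends continuously to the unit circle. Apply the $\la$-lemma to $\psi_\la\circ\psi_{\la_1}^{-1}$. Then $\psi_\la(\zeta)$ extends continuously to $\mathcal D\times\{|\zeta|\ge1\}$, and is holomorphic in $\la$. The meromorphic function $v_{k-1}(\la)-\psi_\la(e^{-2\pi ilt})$ vanishes on $\X\cap\mathcal D$ but not at $\la_1$. Hence $\X$ is countable.
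\end{proof}

\begin{thm}
The boundary $\partial\Hh$ is a Jordan curve.
\end{thm}

\begin{proof}
We now know that $\sigma$ extends continuously to $\ov\D$. Suppose that $\sigma(e^{2\pi it})=\sigma(e^{2\pi it'})$. We show that $t=t'$ modulo $1$.

\textbf{Case 1: $k=2$.} By \eqref{holeimp} and Proposition \ref{sep}, $(n-2)(t-t')\in\mathbb Z$. By \eqref{sym}, $\sigma$ commutes with the reflections in the lines $e^{\pi ij/(n-1)}\mathbb R$. So it preserves each of the closed sectors between them. Thus $t$ and $t'$ belong to equal or adjacent sectors, and their distance is at most $\frac1{n-1}<\frac1{n-2}$. Hence $t=t'$.

\textbf{Case 2: $k\ge3$.} First, $\Hh$ contains no positive number. Otherwise it is symmetric about $\mathbb R$, and being simply connected it meets $\mathbb R$ in one interval. Its center $\sigma(0)$, the only zero of $v_{k-2}$ in $\Hh$, is then positive. But $v_{k-2}>0$ for $\la>0$. By \eqref{sym}, $\Hh$ therefore lies in a sector of $\Lambda$ of opening $2\pi/(n-1)$, and the roots of $\la$ extend continuously to $\ov\Hh$. Put
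$$q(\la)=\la^{1/(2n)}\big/f_\la^{k-2}(2\sqrt\la).$$
On $\Hh$, the point $\la^{1/n}q^2=\la^{2/n}/v_{k-2}$ lies in $B_\la$ and maps to $v_{k-1}$. After multiplying $x$ by a $2n$-th root of unity, we get
$$\la^{1/n}q(\la)^2=\psi_\la(x^{-2})\qquad\text{for }\la=\sigma(x).$$
Proposition \ref{sep} gives $2(t-t')\in\mathbb Z$.

Now let $x$ run over the diameter through $e^{2\pi it}$. For $x\ne0$, the point $\psi_\la(x^{-2})$ stays on $R_\la(-2t)$. By \eqref{sector}, $q^2$ stays in a fixed sector of opening $4\pi/n<2\pi$. So $q$ stays in two opposite sectors whose closures meet only at $0$ and $\infty$. Since $q\circ\sigma$ has a simple pole at $0$, the two radii go into different sectors. At their ends $q$ is finite and nonzero, so its two values there differ. This excludes $t'=t+\frac12$.
\end{proof}

\section{Components of renormalizable type}\label{ren}

Every attracting cycle of $g_\la$ in $\C$ attracts $4\la$, so there is at most one. We combine this fact with a single perturbation.

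Fix $\la\in\C^*$, and $M$ such that $|g_\la(y)|\ge4|y|$ for $|y|\ge M$. Let $\chi$ be a smooth function equal to $1$ for $|y|\le2M$ and to $0$ for $|y|\ge3M$. For a polynomial $P$ with $P(0)=0$ and for small $\tau\in\C$, put
$$G_\tau=(\mathrm{id}+\tau\chi P)\circ g_\la.$$
Near each cycle of $g_\la$ in $\C$, this is just $g_\la+\tau P\circ g_\la$.

\begin{lem}\label{surgery}
There is a parameter $\la_\tau=\la+O(\tau)$ such that $G_\tau$ is conjugate to $g_{\la_\tau}$. The conjugacy is conformal near the attracting cycles of $G_\tau$.
\end{lem}

\begin{proof}
The first factor of $G_\tau$ is a diffeomorphism fixing $0$. The region $|y|>M$ is forward invariant, and $G_\tau=g_\la$ on it. Every point near which $G_\tau$ is not holomorphic maps into this region. Pull back the standard conformal structure from it by all iterates, and keep the standard structure elsewhere. The resulting Beltrami coefficient is invariant under $G_\tau$ and under $y\mapsto\omega y$. It has norm $O(\tau)$ and support in $|y|\le M$.

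Let $h$ solve the Beltrami equation, with $h(0)=0$ and $h(y)\sim y$ at $\infty$. Then $h$ commutes with $\omega$, and $h=\mathrm{id}+O(\tau)$ on compact sets. The rational map $hG_\tau h^{-1}$ has poles only at $0$ and $\infty$, both of order $n$, and is invariant under $\omega$. So it has the form $y^n+b+cy^{-n}$. Its zeros are double, so it equals some $g_{\la_\tau}$. Comparing critical values gives $\la_\tau=\la+O(\tau)$.
\end{proof}

It follows that \emph{$g_\la$ has at most one indifferent cycle}. Indeed, given two, take $P=0$ and $P'=-1$ on both. For small $\tau>0$ both are attracting for $G_\tau$, so $g_{\la_\tau}$ would have two attracting cycles in $\C$.

Let $\mathcal B$ be a component of renormalizable type. Let $p$ and $\rho(\la)$ be the period and the multiplier of the attracting cycle of $g_\la$ in $\C$.

\begin{thm}
The map $\rho:\mathcal B\to\D$ is a conformal isomorphism, and $\partial\mathcal B$ is a Jordan curve.
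\end{thm}

\begin{proof}
By Theorem \ref{param}, $\ov{\mathcal B}$ is compact in $\C^*$. Suppose that $\la_k\in\mathcal B$ tends to $\la\in\partial\mathcal B$ and that $\rho(\la_k)\to x$. A limit of the cycles gives $y\in\C^*$ with
\begin{equation}\label{cycle}
g_\la^p(y)=y,\qquad (g_\la^p)'(y)=x.
\end{equation}
As $g_\la$ is not hyperbolic, $|x|=1$. So $\rho$ is proper.

Now let $\la\in\mathcal B$. If $\rho(\la)\ne0$, take $P=0$ and $P'=-1$ on the cycle. Lemma \ref{surgery} gives $\rho(\la_\tau)=(1-\tau)^p\rho(\la)$.

If $\rho(\la)=0$, the cycle contains exactly one critical point $c$, and $(g_\la^p)''(c)\ne0$. Take $P(c)=1$ and $P=0$ on the rest of the cycle. Then $G_\tau^p(c)=c+\tau$ and $(G_\tau^p)'(c)=0$. So $G_\tau^p$ has a fixed point $c+\tau+O(\tau^2)$, and $\rho(\la_\tau)=(g_\la^p)''(c)\,\tau+O(\tau^2)$.

In both cases $\la_\tau=\la+O(\tau)$ forces $\rho'(\la)\ne0$. Thus $\rho$ is a covering of $\D$, hence an isomorphism.

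For fixed $x$ with $|x|=1$, the solvability of \eqref{cycle} is an algebraic condition on $\la$ that fails on $\Hh_0$. So the impression of $\rho^{-1}$ at $x$ is finite, and is a point. That point determines $x$, since $g_\la$ has only one indifferent cycle.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Appendix: borders of words}

\begin{proof}[Proof of Lemma \ref{words}]
Let $e_1<e_2<\cdots$ be the positions of the inner digits. A border $s_{j+1}\dots s_{e_{k+1}-1}$ with $j\le e_k$ gives a border $s_{j+1}\dots s_{e_k}$ of $s_1\dots s_{e_k}$. One with $j>e_k$ has no inner digit, so its length is less than $e_1$. Hence $N(e_{k+1}-1)\le N(e_k)+e_1$, and it suffices to show that $\sum_k2^{-N(e_k)}=\infty$.

Suppose that some prefix occurs only finitely often in $s_1s_2\dots$. This sequence is not periodic, so some longer prefix occurs only once. Then $N$ is bounded, and we are done. So assume that every prefix occurs infinitely often.

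Call $e'$ a \emph{child} of $e\ge1$ if the longest border of $s_1\dots s_{e'}$ has length $e$. Then $N(e')=N(e)+1$ and $s_{e'}=s_e$. We claim that every $e$ has at least two children.

Let $\mathbf u=s_1\dots s_e$. Cut the sequence just before each occurrence of $\mathbf u$, obtaining blocks $b_1b_2b_3\cdots$. Each word $b_i\mathbf u$ begins and ends with $\mathbf u$ and contains no other occurrence of it. So the length of $b_1\mathbf u$ is a child of $e$.

Since the sequence is not periodic, there is a first $i$ with $b_i\ne b_1$. The prefix $b_1^{i-1}b_i\mathbf u$ has $\mathbf u$ as a border. A longer border would be $b_1^jb_i\mathbf u$ with $0\le j\le i-2$. Then one of $b_i\mathbf u$ and $b_1\mathbf u$ would be a prefix of the other, forcing $b_i=b_1$. So the length of this prefix is a second child.

Thus the $j$-th generation of descendants of $e_1$ contains at least $2^j$ of the positions $e_k$, each with $N(e_k)=N(e_1)+j$. Every generation contributes at least $2^{-N(e_1)}$ to the sum.
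\end{proof}

\begin{thebibliography}{QRWY}

\bibitem[BH]{BH} B. Branner and J. H. Hubbard, \emph{The iteration of cubic polynomials, Part II: patterns and parapatterns}, Acta Math. 169 (1992), 229--325.

\bibitem[D1]{D1} R. L. Devaney, \emph{Structure of the McMullen domain in the parameter planes for rational maps}, Fund. Math. 185 (2005), 267--285.

\bibitem[D2]{D2} R. L. Devaney, \emph{The McMullen domain: satellite Mandelbrot sets and Sierpinski holes}, Conform. Geom. Dyn. 11 (2007), 164--190.

\bibitem[D3]{D3} R. L. Devaney, \emph{Intertwined internal rays in Julia sets of rational maps}, Fund. Math. 206 (2009), 139--159.

\bibitem[DLU]{DLU} R. L. Devaney, D. M. Look and D. Uminsky, \emph{The escape trichotomy for singularly perturbed rational maps}, Indiana Univ. Math. J. 54 (2005), 1621--1634.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ec. Norm. Sup\'er. 18 (1985), 287--343.

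\bibitem[H]{H} J. H. Hubbard, \emph{Local connectivity of Julia sets and bifurcation loci: three theorems of J.-C. Yoccoz}, in Topological Methods in Modern Mathematics, Publish or Perish, 1993, 467--511.

\bibitem[L]{L} M. Lyubich, \emph{Dynamics of quadratic polynomials, III: parapuzzle and SBR measures}, Ast\'erisque 261 (2000), 173--200.

\bibitem[MSS]{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ec. Norm. Sup\'er. 16 (1983), 193--217.

\bibitem[Mc]{Mc} C. McMullen, \emph{Automorphisms of rational maps}, in Holomorphic Functions and Moduli I, Springer, 1988, 31--60.

\bibitem[M]{M} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.

\bibitem[QRW]{QRW} W. Qiu, P. Roesch and Y. Wang, \emph{Escape components of McMullen maps}, Ergodic Theory Dynam. Systems, published online 2022.

\bibitem[QRWY]{QRWY} W. Qiu, P. Roesch, X. Wang and Y. Yin, \emph{Hyperbolic components of McMullen maps}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015), 703--737; arXiv:1207.0266.

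\bibitem[QW]{QW} W. Qiu and L. Wang, \emph{Hyperbolic components of cosine family with a fixed critical point}, arXiv:2603.10554.

\bibitem[QWY]{QWY} W. Qiu, X. Wang and Y. Yin, \emph{Dynamics of McMullen maps}, Adv. Math. 229 (2012), 2525--2577.

\bibitem[R1]{R1} P. Roesch, \emph{On capture zones for the family $f_\la(z)=z^2+\la/z^2$}, in Dynamics on the Riemann Sphere, European Mathematical Society, 2006, 121--129.

\bibitem[R2]{R2} P. Roesch, \emph{Holomorphic motions and puzzles (following M. Shishikura)}, in The Mandelbrot Set, Theme and Variations, Cambridge University Press, 2000, 117--131.

\bibitem[R3]{R3} P. Roesch, \emph{Hyperbolic components of polynomials with a fixed critical point of maximal order}, Ann. Sci. \'Ec. Norm. Sup\'er. 40 (2007), 901--949.

\bibitem[Sh]{Sh} M. Shishikura, \emph{On the quasiconformal surgery of rational functions}, Ann. Sci. \'Ec. Norm. Sup\'er. 20 (1987), 1--29.

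\bibitem[S]{S} N. Steinmetz, \emph{On the dynamics of the McMullen family $R(z)=z^m+\la/z^\ell$}, Conform. Geom. Dyn. 10 (2006), 159--183.

\end{thebibliography}

\end{document}
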